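\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}

\title{Distributive Congruence Lattices in a Locally Finite Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a locally finite variety of groupoids in which every distributive algebraic lattice occurs as a congruence lattice. In particular, the congruence lattice of every lattice is that of a locally finite algebra, which answers a question of Wehrung. The proof lifts diagrams of finite Boolean semilattices by finite groupoids, and then bounds the size of a subgroupoid in terms of its number of generators alone. We also show that finite distributive semilattices can be represented functorially by finite V-distances of type $2$, solving a problem of R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung.
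\end{abstract}

{\small\noindent\textbf{Keywords:} Congruence lattice, Distributive semilattice, Locally finite variety, Lifting of diagrams

\noindent\textbf{Mathematics Subject Classification 2020:} 08A30, 06B15, 06A12}

\section{Introduction}

A basic question about a class of algebras is which lattices arise as the congruence lattices of its members. For the class of all algebras the answer is the algebraic lattices \cite{GS}, but finiteness conditions change this. Some algebraic lattices cannot be represented with finitely many operations \cite{FLT}, and Kearnes \cite{Kearnes} showed that some cannot be represented by a locally finite algebra. A recent preprint \cite{OAI} gives a finite lattice that is not the congruence lattice of a finite algebra.

Distributive algebraic lattices have received particular attention, because they include the congruence lattices of all lattices. Not all of them are congruence lattices of lattices \cite{CLP}, or of algebras with permuting congruences \cite{RTW}. Locally finite representations are known under additional hypotheses. If there are at most $\aleph_1$ compact elements then one may use a locally finite lattice \cite{GLW} or group \cite{RTW}, and if the compact elements form a lattice then one may again use a locally finite lattice \cite{Pudlak}, \cite{Ruzicka}. In view of Kearnes' theorem, Wehrung \cite{CLP} asked whether there is a lattice whose congruence lattice is not that of any locally finite algebra.

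In this paper we show that there is no such lattice. In fact a single locally finite variety of groupoids represents all distributive algebraic lattices, and the representing groupoids have $3$-permutable congruences. Thus the size of an $n$-generated subalgebra can be bounded independently of the lattice represented. For groupoids that need not be locally finite, Lampe \cite{Lampe} represented every algebraic lattice with compact top. The case of an arbitrary distributive algebraic lattice, recorded as open in \cite[Section~6]{Bowtie}, is contained in our theorem.

We follow Pudl\'ak's strategy \cite{Pudlak} of lifting a diagram of finite semilattices and passing to the limit. From Wehrung's work on posets \cite{Poset} we take the idea of recursing over a lower finite meet-semilattice while arranging that the structures intersect in the same way as their indices. We preserve this property by means of a family of substitutions on terms, and the same substitutions give the bound on subalgebras.

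Section~2 fixes notation for diagrams and recalls a criterion for local finiteness. In Section~3 we associate finite algebras with a diagram, and in Section~4 we turn them into groupoids that lift it. Section~5 bounds their subalgebras and concludes with the main result, Theorem~\ref{main}. In Section~6 we consider functoriality. We show that it cannot be achieved with finite algebras but can be achieved with finite distances, which solves \cite[Problem~2]{RTW}.

\section{Preliminaries}

A \emph{groupoid} is a set with one binary operation. An algebra is \emph{locally finite} if its finitely generated subalgebras are finite, and a variety is locally finite if all its members are. We write $\langle S\rangle$ for the subalgebra generated by $S$. An algebra has \emph{$3$-permutable congruences} if $\theta\vee\psi=\theta\circ\psi\circ\theta$ for all its congruences $\theta,\psi$.

\subsection{Diagrams of semilattices}

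Unless we say otherwise, a semilattice is a join-semilattice with $0$, and homomorphisms and subsemilattices respect $\vee$ and $0$. An algebraic lattice is isomorphic to the ideal lattice of its semilattice of compact elements, and a semilattice is \emph{distributive} if its ideal lattice is distributive. We write $\Con A$ for the congruence lattice of an algebra $A$ and $\Conc A$ for its semilattice of compact elements. A homomorphism $A\to B$ sends a congruence of $A$ to the congruence of $B$ generated by its image. This makes $\Conc$ a functor, and it preserves direct limits.

A \emph{diagram} indexed by a poset $\Lambda$ consists of semilattices $D_\lambda$ and compatible homomorphisms $\phi_{\alpha\lambda}\colon D_\alpha\to D_\lambda$ for $\alpha\leq\lambda$. A \emph{lifting} is a $\Lambda$-indexed diagram of algebras whose image under $\Conc$ is naturally isomorphic to the given one. We call $\Lambda$ \emph{lower finite} if each element has only finitely many elements below it.

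\begin{lemma}\label{limit}
Every distributive semilattice is the direct limit of a diagram of finite Boolean semilattices indexed by a lower finite lattice.
\end{lemma}

\begin{proof}
By a theorem of Goodearl and Wehrung \cite{GW}, it is the direct limit of finite Boolean semilattices over some directed poset $P$. Let $\Lambda$ be the lattice of finite subsets of $P$. By recursion on $|\lambda|$ choose an upper bound $f(\lambda)\in P$ for $\lambda\cup\{f(\alpha)\mid\alpha\subsetneq\lambda\}$. Then $f$ is order preserving with cofinal image, so reindexing along $f$ does not change the limit.
\end{proof}

In Sections~3--5 we fix a diagram of finite Boolean semilattices indexed by a lower finite meet-semilattice $\Lambda$. We take $D_\lambda$ to be the power set of a finite set $\Omega_\lambda$, these sets being pairwise disjoint. After adjoining a new least element $0$ to $\Lambda$ we may assume that $\Omega_0=\emptyset$. For $U\subseteq\Omega_\lambda$ and $\alpha\leq\lambda$ put
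$$U_\alpha=\{j\in\Omega_\alpha\mid \phi_{\alpha\lambda}(\{j\})\cap U\neq\emptyset\},$$
and write $i_\alpha$ for $\{i\}_\alpha$. Then $U_\lambda=U$, $U_\alpha=\bigcup_{i\in U}i_\alpha$, and $(U_\beta)_\alpha=U_\alpha$ for $\alpha\leq\beta\leq\lambda$. In particular, if $U_\beta$ is empty then so is $U_\alpha$ for every $\alpha\leq\beta$.

\subsection{Locally finite varieties}

We shall use the following standard facts.

\begin{lemma}\label{uniform}
Fix a finite similarity type.
\begin{enumerate}[label=(\roman*)]
\item There is a function $c(n,m)$ such that an algebra has at most $c(n,m)$ elements if it is generated by at most $n$ elements and is a subdirect product of algebras with at most $m$ elements.
\item If for each $n$ the $n$-generated subalgebras of members of a class $\mathcal K$ have bounded finite size, then $\mathcal K$ generates a locally finite variety.
\end{enumerate}
\end{lemma}

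\begin{proof}
The term algebra on $n$ generators has only finitely many congruences of index at most $m$, and we take $c(n,m)$ to be the index of their intersection. For (ii), the free algebra on $n$ generators in the variety is a subdirect product of $n$-generated subalgebras of members of $\mathcal K$, so (i) applies.
\end{proof}

\section{The Construction}

We first work with algebras that have a binary operation, written as juxtaposition, and a unary operation $x\mapsto x'$. By recursion on $\lambda$ we shall define, for each $i\in\Omega_\lambda$, a finite algebra $Z_i$ and a subset $K_i\subseteq Z_i$. The members of $K_i$ are called \emph{keys}, and one of them is denoted by $p$. We begin with the notation that accompanies these data.

\subsection{Terms and substitutions}

Let $X_\lambda$ be a copy of $\prod_{i\in\Omega_\lambda}K_i$, the copies for different $\lambda$ being disjoint. Its members are called \emph{letters}, and $p_\lambda\in X_\lambda$ is the letter with all coordinates equal to $p$. The set $X_0$ consists of the single letter $o=p_0$. Let $F_\lambda$ be the term algebra on $\bigcup_{\mu\leq\lambda}X_\mu$.

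For $\alpha,\gamma\in\Lambda$ define endomorphisms $r_\alpha$ and $s_\gamma$ of $F_\lambda$ by their values on a letter $x\in X_\mu$:
$$r_\alpha x=\begin{cases}x&\text{if }\mu\leq\alpha,\\ p_{\mu\wedge\alpha}&\text{otherwise,}\end{cases}
\qquad
s_\gamma x=\begin{cases}o&\text{if }\mu\leq\gamma,\\ x^\gamma&\text{otherwise.}\end{cases}$$
Here $x^\gamma\in X_\mu$ is obtained from $x$ by changing the $j$th coordinate to $p$ whenever $j_{\mu\wedge\gamma}\neq\emptyset$. The following properties are checked on letters.
\begin{enumerate}[label=$\bullet$]
\item Both maps send each $F_\mu$ into itself, and on $F_\mu$ they equal $r_{\alpha\wedge\mu}$ and $s_{\gamma\wedge\mu}$ respectively.
\item The map $r_\alpha$ retracts $F_\lambda$ onto $F_{\alpha\wedge\lambda}$, and $r_\alpha r_\beta=r_{\alpha\wedge\beta}$.
\item The maps $s_\gamma$ are idempotent and commute with each other, and $s_0$ is the identity.
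\end{enumerate}

Define $\kappa\colon F_\lambda\to\Lambda$ by
$$\kappa(x)=\mu\ \text{ for }x\in X_\mu,\qquad \kappa(tu)=\kappa(u),\qquad \kappa(t')=0.$$
Thus for $\mu\neq0$ we have $\kappa(t)=\mu$ exactly when $t=t_1(t_2(\cdots(t_mx)\cdots))$ with $m\geq0$ and $x\in X_\mu$. Also $\kappa(r_\alpha t)=\alpha\wedge\kappa(t)$ and $\kappa(s_\gamma t)\in\{\kappa(t),0\}$.

The recursion will also provide, for $i\in\Omega_\lambda$, a homomorphism $v_i\colon F_\lambda\to Z_i$ with $v_i(x)=x_i$ for $x\in X_\lambda$.

\begin{definition}
Let $U\subseteq\Omega_\lambda$ and $t,u\in F_\lambda$. Write $t\equiv_Uu$ if $v_i(t)=v_i(u)$ for all $i\in U$. For $\beta\leq\lambda$, say that $t$ \emph{lies in $\beta$ over $U$} if $t\equiv_Uu$ for some $u\in F_\beta$.
\end{definition}

At each $\lambda$ we require the following, for all $U\subseteq\Omega_\lambda$ and $\beta\leq\lambda$.
\begin{enumerate}[label=(P\arabic*)]
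\item For $t,u\in F_\beta$ we have $t\equiv_Uu$ if and only if $t\equiv_{U_\beta}u$.
\item For $t\in F_\lambda$ we have $ot\equiv_Ut$ and $tp_\lambda\equiv_Up_\lambda$. Also $p_\lambda'\equiv_Uo$.
\item If $t\in F_\lambda$ lies in $\beta$ over $U$, then $s_\gamma r_\alpha t\equiv_Us_\gamma r_{\alpha\wedge\beta}t$ for all $\alpha,\gamma\in\Lambda$.
\end{enumerate}
These hold trivially when $\Omega_\lambda=\emptyset$. We do not require the substitutions to preserve $\equiv_U$.

\begin{lemma}\label{basic}
Let $U\subseteq\Omega_\lambda$, $t\in F_\lambda$ and $\alpha,\beta,\gamma\leq\lambda$.
\begin{enumerate}[label=(\roman*)]
\item If \textup{(P1)} holds at $\lambda$ and $U_\gamma=\emptyset$, then $s_\gamma t\equiv_Ut$.
\item If \textup{(P3)} holds at $\lambda$, then $t$ lies in $\beta$ over $U$ if and only if $t\equiv_Ur_\beta t$. Moreover, if $t$ lies in both $\alpha$ and $\beta$ over $U$ then it lies in $\alpha\wedge\beta$ over $U$.
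\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to consider a letter $x\in X_\mu$, and by (P1) to show that $s_\gamma x\equiv_{U_\mu}x$. If $\mu\leq\gamma$ then $U_\mu$ is empty. Otherwise each $j\in U_\mu$ has $j_{\mu\wedge\gamma}\subseteq U_{\mu\wedge\gamma}=\emptyset$, so $x^\gamma$ and $x$ agree at $j$.

For (ii), the first claim follows from (P3) because $s_0r_\lambda$ is the identity. For the second, (P3) gives $t\equiv_Ur_\alpha t\equiv_Ur_{\alpha\wedge\beta}t$.
\end{proof}

\subsection{The recursive step}

Suppose that everything has been defined, and (P1)--(P3) hold, at all $\beta<\lambda$. Fix $i\in\Omega_\lambda$. For $\beta<\lambda$ let $Y_\beta$ be the finite algebra $F_\beta/{\equiv_{i_\beta}}$.

By (P1) at $\beta$, for $\alpha\leq\beta$ the inclusion $F_\alpha\subseteq F_\beta$ induces an embedding $Y_\alpha\to Y_\beta$. By Lemma~\ref{basic}(ii) at $\beta$, each element of $Y_\beta$ comes from $Y_\alpha$ for a least $\alpha\leq\beta$, which we call its rank. Let $Y$ be the disjoint union, over $\alpha<\lambda$, of the sets of elements of rank $\alpha$ in $Y_\alpha$. We identify $Y_\beta$ with the set of elements of $Y$ of rank at most $\beta$. Then
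\begin{equation}\label{meet}
Y_\alpha\cap Y_\beta=Y_{\alpha\wedge\beta}\qquad(\alpha,\beta<\lambda),
\end{equation}
and the operations of $Y_\alpha$ and $Y_\beta$ agree on this intersection. The algebra $Y_0$ has one element, which we also call $o$.

Now take new symbols $*$, $p$ and $k_y$ for $y\in Y$, and put
$$K_i=\{p\}\cup\{k_y\mid y\in Y\},\qquad Z_i=Y\cup K_i\cup\{*\}.$$
Say that $p$ \emph{accepts} every element of $Z_i$, and that $k_y$ accepts only $o$ and $y$. The operations of $Z_i$ extend those of each $Y_\beta$, and in the remaining cases they are given by
$$xz=\begin{cases}z&\text{if $z$ is a key accepting }x,\\ *&\text{otherwise,}\end{cases}
\qquad
z'=\begin{cases}o&\text{if $z$ is a key},\\ *&\text{if }z=*.\end{cases}$$

Having done this for every $i\in\Omega_\lambda$, we have $X_\lambda$ and $F_\lambda$. Let $v_i$ send $x\in X_\lambda$ to $x_i$, and send $x\in X_\beta$, for $\beta<\lambda$, to its class in $Y_\beta$. Then $v_i$ restricts to the quotient map $F_\beta\to Y_\beta$. So for $\beta<\lambda$, a term $t$ lies in $\beta$ over $\{i\}$ exactly when $v_i(t)\in Y_\beta$. A key is never a value of the unary operation, and it is the value of a product only if it is the right-hand factor. Hence
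\begin{equation}\label{key}
v_i(t)\in K_i\ \Longrightarrow\ \kappa(t)=\lambda.
\end{equation}
Whenever $i$ is fixed we write $v$ for $v_i$ and $\equiv$ for $\equiv_{\{i\}}$, and $Y$ and $Y_\beta$ have the meanings above.

\begin{proposition}
Conditions \textup{(P1)--(P3)} hold at $\lambda$.
\end{proposition}

\begin{proof}
It suffices to treat $U=\{i\}$. Condition (P1) holds because $v$ restricts to the quotient maps $F_\beta\to Y_\beta$. We have $oz=z$ for $z\in Y$ by (P2) below $\lambda$, and the rest of (P2) is immediate from the definition of $Z_i$.

Call $t\in F_\lambda$ \emph{$\beta$-stable} if $s_\gamma r_\alpha t\equiv s_\gamma r_{\alpha\wedge\beta}t$ for all $\alpha,\gamma$. The $\beta$-stable terms form a subalgebra of $F_\lambda$, and every term is $\lambda$-stable. For (P3) we must show that if $\beta<\lambda$ and $v(t)\in Y_\beta$ then $t$ is $\beta$-stable.

Suppose first that $t\in F_\mu$ with $\mu<\lambda$. By \eqref{meet}, $t$ lies in $\beta\wedge\mu$ over $i_\mu$. So $t$ is $(\beta\wedge\mu)$-stable, by (P3) at $\mu$ and (P1). Since $r_{\alpha\wedge\beta\wedge\mu}t=r_{\alpha\wedge\beta}t$, it is $\beta$-stable.

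In general we use induction on the length of $t$. Letters in $X_\lambda$ do not have values in $Y$, and the other letters have just been dealt with. If $t$ is not a letter then, as $v(t)\in Y$, there are two cases.

\emph{Case 1: the values of the immediate subterms of $t$ lie in a common $Y_\mu$, with $\mu<\lambda$.} These subterms are $\mu$-stable by induction, so $t$ is too. In particular $r_\mu t\equiv t$. Thus $r_\mu t\in F_\mu$ has its value in $Y_\beta$, and so is $\beta$-stable. Therefore
$$s_\gamma r_\alpha t\equiv s_\gamma r_\alpha r_\mu t\equiv s_\gamma r_{\alpha\wedge\beta}r_\mu t\equiv s_\gamma r_{\alpha\wedge\beta}t.$$

\emph{Case 2: $t=u'$ and $v(u)$ is a key.} By \eqref{key}, $u=u_1(\cdots(u_mx)\cdots)$ with $x\in X_\lambda$. It suffices to show that $s_\gamma r_\alpha t\equiv o$ for all $\alpha,\gamma\leq\lambda$.
\begin{enumerate}[label=$\bullet$]
\item If $\alpha\leq\gamma$ then $s_\gamma r_\alpha t\in F_0$, so its value is $o$.
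\item If $\alpha\nleq\gamma$ and $\alpha<\lambda$ then $s_\gamma r_\alpha x=p_\alpha$. By (P2) at $\alpha$ and (P1) we get $s_\gamma r_\alpha u\equiv p_\alpha$, and then $s_\gamma r_\alpha t\equiv o$.
\item If $\gamma<\alpha=\lambda$ and $i_\gamma\neq\emptyset$ then $v(s_\gamma x)=p$. So $v(s_\gamma u)=p$ and $v(s_\gamma t)=o$.
\item If $\gamma<\alpha=\lambda$ and $i_\gamma=\emptyset$ then $s_\gamma t\equiv t\equiv o$ by Lemma~\ref{basic}(i).\qedhere
\end{enumerate}
\end{proof}

This completes the recursion.

\section{The Congruences}

Let $A_\lambda=F_\lambda/{\equiv_{\Omega_\lambda}}$, regarded as a subalgebra of $\prod_{i\in\Omega_\lambda}Z_i$. It contains every tuple of keys, and we write $o$ and $p$ for the constant tuples. For $U\subseteq\Omega_\lambda$ let $e_U$ be the tuple equal to $*$ on $U$ and to $o$ elsewhere. If $d$ is the tuple equal to $k_o$ on $U$ and to $p$ elsewhere, then $e_U=(pd)'$, so $e_U\in A_\lambda$. In particular $A_\lambda$ projects onto each $Z_i$. Left multiplication by $e_U$ replaces the coordinates in $U$ by $*$ and leaves the others unchanged.

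\begin{definition}
Let $G_\lambda$ be the finite groupoid on $A_\lambda\times A_\lambda$ with operation
$$(a,b)\diamond(c,d)=(bd,\ a'c).$$
For $g,h\in G_\lambda$ let $\Delta(g,h)$ be the set of $i\in\Omega_\lambda$ at which $g$ and $h$ differ in at least one of their two components. For $U\subseteq\Omega_\lambda$ let $\theta_U=\{(g,h)\mid\Delta(g,h)\subseteq U\}$.
\end{definition}

\begin{proposition}\label{congruences}
The map $U\mapsto\theta_U$ is an isomorphism from $D_\lambda$ onto $\Con G_\lambda$, and $G_\lambda$ has $3$-permutable congruences.
\end{proposition}

\begin{proof}
Each $\theta_U$ is a congruence. Since $\Delta((o,o),(e_U,o))=U$, the map is an order embedding.

Let $\theta$ be any congruence, and let $U$ be the union of the sets $\Delta(g,h)$ for $(g,h)\in\theta$. Then $\theta\subseteq\theta_U$, and we prove the reverse inclusion. Put
$$R=\{(y,z)\mid (x,y)\mathrel\theta(w,z)\text{ for some }x,w\in A_\lambda\}.$$
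Left multiplication by $(o,o)$ exchanges the two components of an element of $G_\lambda$, so first components of $\theta$-related elements are also $R$-related. Furthermore
$$(o,b)\diamond(x,y)=(by,x),\qquad (y,x)\diamond(o,o)=(xo,y'o).$$
Hence $R$ is preserved by the maps $y\mapsto by$ and $y\mapsto y'o$.

Let $i\in U$ and choose $(y,z)\in R$ with $y_i\neq z_i$. Suppose that neither $y_i$ nor $z_i$ is in $Y$. If we regard $*$ as accepting nothing, then distinct elements of $K_i\cup\{*\}$ accept distinct sets. So there is $b\in A_\lambda$ such that one of $b_iy_i$, $b_iz_i$ is a key and the other is $*$. The $R$-related elements $(by)'o$ and $(bz)'o$ then have $i$th coordinates $o$ and $*$ in some order. Thus in all cases we may assume that $y_i\in Y$. Exchanging $y$ and $z$ if $z_i=o$, we may also assume that $z_i\neq o$.

Let $d$ be the tuple equal to $k_{y_i}$ at $i$ and to $p$ elsewhere. Then $(yd)'=o$ and $(zd)'=e_{\{i\}}$. For every $x$ we have
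$$((x,y)\diamond(p,d))\diamond(o,p)=(yd,p)\diamond(o,p)=(p,(yd)'o),$$
and likewise with $z$ in place of $y$. Therefore $(p,o)\mathrel\theta(p,e_{\{i\}})$. Multiplying on the right by $(a,b)$ gives
$$(b,a)\mathrel\theta(e_{\{i\}}b,a)\qquad\text{for all }a,b\in A_\lambda.$$

For $g=(a,b)$ write $g^U=(e_Ua,e_Ub)$. Applying the last relation for each $i\in U$, and exchanging components, we get $g\mathrel\theta g^U$. If $(g,h)\in\theta_U$ then $g^U=h^U$, so $(g,h)\in\theta$. Hence $\theta=\theta_U$.

Finally, for any $U,V$, if $\Delta(g,h)\subseteq U\cup V$ then $g\mathrel{\theta_U}g^U\mathrel{\theta_V}h^U\mathrel{\theta_U}h$.
\end{proof}

\begin{theorem}\label{lifting}
Every diagram of finite Boolean semilattices indexed by a lower finite meet-semilattice has a lifting by finite groupoids with $3$-permutable congruences, namely the groupoids $G_\lambda$.
\end{theorem}

\begin{proof}
By (P1), the inclusions $F_\alpha\subseteq F_\lambda$ induce compatible homomorphisms $A_\alpha\to A_\lambda$, and hence homomorphisms $f_{\alpha\lambda}\colon G_\alpha\to G_\lambda$. Again by (P1), the elements $f_{\alpha\lambda}(g)$ and $f_{\alpha\lambda}(h)$ differ at $i$ exactly when $i_\alpha$ meets $\Delta(g,h)$. That is,
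$$\Delta(f_{\alpha\lambda}(g),f_{\alpha\lambda}(h))=\phi_{\alpha\lambda}(\Delta(g,h)).$$
By Proposition~\ref{congruences} a pair $(g,h)$ generates $\theta_{\Delta(g,h)}$, and every congruence has this form. So $\Conc f_{\alpha\lambda}$ sends $\theta_U$ to $\theta_{\phi_{\alpha\lambda}(U)}$.
\end{proof}

\section{The Size of Subalgebras}

A direct limit of the groupoids $G_\lambda$ is locally finite. To place all such limits in one locally finite variety we need a bound on subalgebras that depends neither on $\lambda$ nor on the diagram. The difficulty is that $t'$ may lie in $\beta$ when $t$ does not. The next lemma shows that in this case the unary operation can be replaced by a substitution which does not depend on $\beta$.

\begin{lemma}\label{descent}
Let $U\subseteq\Omega_\lambda$, $\beta\leq\lambda$ and $t,u\in F_\lambda$, and put $\gamma=\kappa(t)$.
\begin{enumerate}[label=(\roman*)]
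\item If $tu$ lies in $\beta$ over $U$ then so do $t$ and $u$.
\item If $t$ lies in $\beta$ over $U$ and $U_\gamma\neq\emptyset$, then $\gamma\leq\beta$.
\item If $U_\gamma=\emptyset$ then $t'\equiv_Ut$.
\item If $t'$ lies in $\beta$ over $U$ and $\gamma\leq\beta$, then $t$ lies in $\beta$ over $U$.
\item If $t'$ lies in $\beta$ over $U$ and $\gamma\nleq\beta$, then $t'\equiv_Us_\gamma t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\lambda$. By Lemma~\ref{basic}(ii), a term lies in $\beta$ over $U$ if and only if it does so over each $\{i\}\subseteq U$. We may therefore take $U=\{i\}$. Where $\beta$ occurs we may assume that $\beta<\lambda$.

We use two observations repeatedly, for $\mu<\lambda$. If $v(t)\in Y_\mu$ then $t\equiv r_\mu t$, and $\kappa(r_\mu t)=\gamma\wedge\mu$. Also, by \eqref{meet}, a term of $F_\mu$ with value in $Y_\beta$ lies in $\beta\wedge\mu$ over $i_\mu$.

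(i) Since $v(tu)\in Y$, both $v(t)$ and $v(u)$ lie in some $Y_\mu$. Apply the inductive hypothesis at $\mu$ to $r_\mu t$, $r_\mu u$ and $\beta\wedge\mu$.

(ii) Since $i_\gamma\neq\emptyset$ we have $\gamma\neq0$, so $t=t_1(\cdots(t_mx)\cdots)$ with $x\in X_\gamma$. By (i), $x$ lies in $\beta$ over $\{i\}$. By Lemma~\ref{basic}(ii) and (P1), it lies in $\beta\wedge\gamma$ over $i_\gamma$. For $j\in i_\gamma$ the element $v_j(x)$ is a key of $Z_j$, so it is not the value of a term in $F_\alpha$ for any $\alpha<\gamma$. Hence $\beta\wedge\gamma=\gamma$.

(iii) Here $\gamma\neq\lambda$, so $v(t)$ is not a key by \eqref{key}. If $v(t)=*$ the claim is clear. If $v(t)\in Y_\mu$, apply the inductive hypothesis to $r_\mu t$, noting that $i_{\gamma\wedge\mu}=\emptyset$.

(iv) We have $v(t)\neq*$ because $v(t')\in Y$, and $v(t)$ is not a key because $\gamma\leq\beta<\lambda$. So $v(t)$ lies in some $Y_\mu$. Apply the inductive hypothesis to $r_\mu t$ and $\beta\wedge\mu$.

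(v) If $i_\gamma=\emptyset$ then $t'\equiv t\equiv s_\gamma t$, by (iii) and Lemma~\ref{basic}(i). If $v(t)$ is a key then $\gamma=\lambda$, and both $t'$ and $s_\gamma t$ have value $o$. Otherwise $i_\gamma\neq\emptyset$ and, since $v(t)\neq*$, we have $v(t)\in Y_\mu$ for some $\mu<\lambda$. By (ii), $\gamma\leq\mu$, so $\kappa(r_\mu t)=\gamma\nleq\beta\wedge\mu$. The inductive hypothesis and (P3) now give
\[t'\equiv(r_\mu t)'\equiv s_\gamma r_\mu t\equiv s_\gamma t.\qedhere\]
\end{proof}

We now enlarge a generating set so that it absorbs the substitutions appearing in (v).

\begin{definition}
A finite set $S\subseteq F_\lambda$ is \emph{closed over} $U\subseteq\Omega_\lambda$ if for all $g,h\in S$ there is $\tilde h\in S$ with $s_{\kappa(g)}h\equiv_U\tilde h$.
\end{definition}

\begin{lemma}\label{closed}
\begin{enumerate}[label=(\roman*)]
\item Any $n$ terms of $F_\lambda$ belong to a set of at most $n2^n$ terms that is closed over $\Omega_\lambda$.
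\item Let $S$ be closed over $U$, let $\beta\leq\lambda$, and let $S_\beta$ be the set of members of $S$ that lie in $\beta$ over $U$. Then $S_\beta$ is closed over $U$. Moreover, every $t\in\langle S\rangle$ that lies in $\beta$ over $U$ is $\equiv_U$-related to an element of $\langle S_\beta\rangle$.
\item If $S$ is closed over $\{i\}$ and all its members lie in $\mu<\lambda$ over $\{i\}$, then $r_\mu S\subseteq F_\mu$ is closed over $i_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $g_1,\dots,g_n$, the commuting idempotent maps $s_{\kappa(g_1)},\dots,s_{\kappa(g_n)}$ generate a monoid with at most $2^n$ elements. Let $S$ consist of the images of $g_1,\dots,g_n$ under this monoid. The values of $\kappa$ on $S$ are among $0,\kappa(g_1),\dots,\kappa(g_n)$, so $S$ is closed.

(ii) If $h\in S_\beta$ then $s_\gamma h\equiv_Us_\gamma r_\beta h\in F_\beta$ for every $\gamma$, by (P3). Hence $S_\beta$ is closed.

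For the second claim write $t=w(g_1,\dots,g_m)$ with $g_1,\dots,g_m\in S$. We use induction on the number of operation symbols in $w$. If there are none then $t\in S_\beta$. If $w$ is a product then Lemma~\ref{descent}(i) lets us apply the inductive hypothesis to both factors.

Otherwise $t=u'$ with $u=w_0(g_1,\dots,g_m)$, where $w_0$ is shorter than $w$. Put $\gamma=\kappa(u)$. If $\gamma\leq\beta$ then Lemma~\ref{descent}(iv) lets us apply the inductive hypothesis to $u$. If $\gamma\nleq\beta$ then $\gamma\neq0$, so $\gamma=\kappa(g_j)$ for some $j$. By Lemma~\ref{descent}(v), and as $S$ is closed,
$$t\equiv_Us_\gamma u=w_0(s_\gamma g_1,\dots,s_\gamma g_m)\equiv_Uw_0(\tilde g_1,\dots,\tilde g_m)$$
for some $\tilde g_1,\dots,\tilde g_m\in S$. The inductive hypothesis applies to the last term.

(iii) Let $g,h\in S$ and $\gamma=\kappa(g)$, so that $\kappa(r_\mu g)=\gamma\wedge\mu$. If $i_\gamma=\emptyset$ then $s_{\gamma\wedge\mu}r_\mu h\equiv r_\mu h$ by Lemma~\ref{basic}(i). Otherwise $\gamma\leq\mu$ by Lemma~\ref{descent}(ii), and (P3) gives
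$$s_\gamma r_\mu h\equiv s_\gamma h\equiv\tilde h\equiv r_\mu\tilde h$$
for some $\tilde h\in S$. In both cases (P1) completes the proof.
\end{proof}

With $c$ as in Lemma~\ref{uniform}, put $b(0)=0$, and for $N\geq1$ put
$$m(N)=2^Nb(N-1)+N+1,\qquad b(N)=c(N,m(N)).$$

\begin{proposition}\label{bound}
If $S\subseteq F_\lambda$ is closed over $U$ and $|S|\leq N$, then $\langle S\rangle/{\equiv_U}$ has at most $b(N)$ elements.
\end{proposition}

\begin{proof}
We use induction on $N$. If $N=0$ then $\langle S\rangle$ is empty. For fixed $N\geq1$ we show, by induction on $\lambda$, that $\langle S\rangle/{\equiv_U}$ is a subdirect product of algebras with at most $m(N)$ elements. Lemma~\ref{uniform}(i) then gives the result. As $S$ is closed over every subset of $U$, we may take $U=\{i\}$.

Suppose that all members of $S$ lie in some common $\mu<\lambda$ over $\{i\}$. Then
$$\langle S\rangle/{\equiv}\ \cong\ v(\langle S\rangle)=v(\langle r_\mu S\rangle)\ \cong\ \langle r_\mu S\rangle/{\equiv_{i_\mu}}.$$
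By Lemma~\ref{closed}(iii), the inductive hypothesis on $\lambda$ applies.

Otherwise $S_\beta$ is a proper subset of $S$ for every $\beta<\lambda$. An element of $v(\langle S\rangle)$ is $*$, or a key, or a member of some $Y_\beta$. A key in $v(\langle S\rangle)$ must belong to $v(S)$. An element of $v(\langle S\rangle)\cap Y_\beta$ belongs to $v(\langle S_\beta\rangle)$ by Lemma~\ref{closed}(ii). Since $S_\beta$ is closed, this last set has at most $b(N-1)$ elements. There are at most $2^N$ distinct sets $S_\beta$, so $|v(\langle S\rangle)|\leq m(N)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
There is a locally finite variety $\mathcal V$ of groupoids such that every distributive algebraic lattice is isomorphic to $\Con G$ for some $G\in\mathcal V$ with $3$-permutable congruences.
\end{theorem}

\begin{proof}
Let $\mathcal V$ be generated by the groupoids $G_\lambda$ arising from all diagrams. Any $n$ elements of $G_\lambda$ lie in a subgroupoid $H\times H$, where $H$ is a $2n$-generated subalgebra of $A_\lambda$. By Lemma~\ref{closed}(i) and Proposition~\ref{bound} we have $|H|\leq b(2n\cdot4^n)$. So $\mathcal V$ is locally finite by Lemma~\ref{uniform}(ii).

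Let $L$ be a distributive algebraic lattice with semilattice of compact elements $D$. Write $D$ as a direct limit as in Lemma~\ref{limit}, lift the diagram by Theorem~\ref{lifting}, and let $G\in\mathcal V$ be the direct limit of the lifting. Then $\Conc G\cong D$, so $\Con G\cong L$.

Finally, suppose that $(g,h)\in\theta\vee\psi$ in $\Con G$. A finite chain witnessing this lies in the image of some $G_\lambda$. The preimages of $\theta$ and $\psi$ in $G_\lambda$ are $3$-permutable, so $(g,h)\in\theta\circ\psi\circ\theta$.
\end{proof}

Since congruence lattices of lattices are distributive, we obtain the answer to Wehrung's question.

\begin{corollary}
The congruence lattice of every lattice is isomorphic to the congruence lattice of a locally finite algebra.
\end{corollary}

\begin{remark}
In Theorem~\ref{main} distributivity cannot be omitted \cite{Kearnes}, and $3$-permutability cannot be strengthened to permutability \cite{RTW}. We do not know whether a finitely generated variety would suffice. Wehrung also asks his question with locally finite \emph{lattices} in place of algebras, and our argument does not decide that version.
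\end{remark}

\section{Functorial Representations}

It is natural to ask whether the finite groupoids of Theorem~\ref{lifting} can be chosen functorially, at least with respect to embeddings of semilattices. We show that they cannot, but that a functorial choice becomes possible if we forget the operations and retain only the distance between elements.

\subsection{Finite algebras}

T\r{u}ma and Wehrung \cite{Bowtie} constructed a diagram $\mathcal D_{\bowtie}$ of finite Boolean semilattices and embeddings, indexed by a finite poset that is not a meet-semilattice. They show in \cite[Section~5]{Bowtie} that the top algebra of any lifting has subalgebras $A\subseteq B\subseteq C$ with the following properties.
\begin{enumerate}[label=$\bullet$]
\item The algebra $A$ is simple and $\Con B$ is the four-element Boolean lattice.
\item The set $A\times A$ generates the universal congruence of $B$.
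\item The lattice $\Con C$ has the diamond $M_3$ as a $0,1$-sublattice.
\end{enumerate}
The next proof follows the end of their argument, with finiteness in place of their assumption of a congruence identity.

\begin{proposition}
The diagram $\mathcal D_{\bowtie}$ has no lifting by finite algebras of any similarity type.
\end{proposition}

\begin{proof}
Suppose that $C$ is finite. By \cite[Chapter~7]{HM}, the solvability relation is a congruence on $\Con C$ with meet-semidistributive quotient, and subalgebras and quotients of finite solvable algebras are solvable. The lattice $M_3$ is simple and not meet-semidistributive, so it collapses in this quotient. Thus $C$ is solvable.

It follows that $B$ is a subdirect product of two finite simple abelian algebras, and $A$ embeds in each. By Valeriote's theorem \cite{Valeriote}, a finite simple abelian algebra has no proper subalgebra with more than one element, so both embeddings are isomorphisms. We may therefore regard $B$ as a subalgebra of $A^2$, with $A$ as the diagonal. Since $A$ is abelian, the diagonal is a class of a congruence of $A^2$. The restriction of this congruence to $B$ must be universal, so $B=A$, a contradiction.
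\end{proof}

\subsection{Finite distances}

Following \cite{RTW}, a \emph{distance} on a set $X$ with values in a semilattice $D$ is a symmetric map $\delta\colon X\times X\to D$ with $\delta(x,x)=0$ and $\delta(x,z)\leq\delta(x,y)\vee\delta(y,z)$. It is a \emph{V-distance of type $2$} if whenever $\delta(x,y)\leq a\vee b$ there are $u,w\in X$ with
$$\delta(x,u)\leq a,\qquad\delta(u,w)\leq b,\qquad\delta(w,y)\leq a.$$
In \cite{RTW} a surjective V-distance of type $2$ is assigned functorially to each distributive semilattice. Problem~2 there asks whether this can be done so that finite semilattices receive finite sets.

Let $D$ be a distributive semilattice and let $\mathcal R$ be the set of its finite distributive subsemilattices. By the Ershov--Pudl\'ak lemma (see \cite{Pudlak}), every finite subset of $D$ is contained in a member of $\mathcal R$. Let $X_D$ be the set of functions $x$ on $\mathcal R$ such that $x(R)\in R$ for all $R$ and the \emph{support} $\{R\mid x(R)\neq0\}$ is a finite chain under inclusion. Write $x^R$ for the function obtained from $x$ by changing its value at $R$ to $0$.

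We define $\delta(x,y)$ by recursion on the size of the union of the two supports. Inductively, it belongs to every subsemilattice that contains all members of both supports. If the union is empty put $\delta(x,y)=0$. Otherwise let $R$ be a maximal member of the union. If $x(R)=0$ or $y(R)=0$, put
\begin{equation}\label{free}
\delta(x,y)=x(R)\vee y(R)\vee\delta(x^R,y^R).
\end{equation}
If both values are non-zero then $R$ is the greatest member of both supports, and we let $\delta(x,y)$ be the least $d\in R$ with
\begin{equation}\label{least}
x(R)\vee d=y(R)\vee d\geq\delta(x^R,y^R).
\end{equation}
This exists because the solutions of \eqref{least} form a non-empty filter of the finite distributive lattice $R$.

The choice of $R$ does not matter. Indeed, if there are two maximal members then one, $R$, lies only in the support of $x$ and the other, $T$, lies only in the support of $y$. Either choice gives $x(R)\vee y(T)\vee\delta(x^R,y^T)$.

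Comparing the two cases of the definition, we obtain the following.
\begin{enumerate}[label=$(\dagger)$]
\item If $R\in\mathcal R$ contains all members of both supports and $d\in R$, then $\delta(x,y)\leq d$ if and only if \eqref{least} holds.
\end{enumerate}

\begin{theorem}
For every distributive semilattice $D$, the map $\delta$ is a surjective V-distance of type $2$ on $X_D$. The construction is functorial with respect to embeddings, and $X_D$ is finite whenever $D$ is finite.
\end{theorem}

\begin{proof}
Symmetry and $\delta(x,x)=0$ follow by induction. We prove the triangle inequality for $x,y,z$ by induction on the size of the union of the three supports. Let $R$ be a maximal member of this union, and let $\hat\delta$ denote the right-hand side of \eqref{free}. By induction $\hat\delta(x,z)\leq\hat\delta(x,y)\vee\hat\delta(y,z)$. In both cases of the definition we have
$$\hat\delta(x,y)=x(R)\vee\delta(x,y)=y(R)\vee\delta(x,y),$$
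and likewise for the other two pairs.

Put $d=\delta(x,y)\vee\delta(y,z)$. If one of $x(R),y(R),z(R)$ is zero then $y(R)\leq d$ by \eqref{free}, so
$$d=\hat\delta(x,y)\vee\hat\delta(y,z)\geq\hat\delta(x,z)\geq\delta(x,z).$$
If none is zero then $R$ contains all members of the three supports, and $d\in R$. By $(\dagger)$ and induction,
$$x(R)\vee d=y(R)\vee d=z(R)\vee d\geq\delta(x^R,y^R)\vee\delta(y^R,z^R)\geq\delta(x^R,z^R),$$
so again $\delta(x,z)\leq d$.

Now suppose that $\delta(x,y)\leq a\vee b$. Choose $R\in\mathcal R$ containing $a$, $b$ and all members of both supports. Obtain $u$ from $x$, and $w$ from $y$, by joining the value at $R$ with $a$. By $(\dagger)$ we have $\delta(x,u)\leq a$ and $\delta(w,y)\leq a$. Condition \eqref{least} for $u,w$ with $d=b$ is the same as for $x,y$ with $d=a\vee b$, so $\delta(u,w)\leq b$.

If $a\in R\in\mathcal R$, then the function with value $a$ at $R$ and $0$ elsewhere has distance $a$ from the zero function. Hence $\delta$ is surjective. An embedding $f\colon D\to E$ sends $x\in X_D$ to the function with value $f(x(R))$ at each $f(R)$ and $0$ elsewhere. This respects identities and composition. It also commutes with $\delta$, since the recursion uses only joins and computations inside members of the supports. Finally, $X_D$ is finite when $D$ is.
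\end{proof}

\end{document}
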